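# Absolute continuity of linear recursions with quantized feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naraghi-Pour and Neuhoff conjectured that the stationary law of differential pulse code modulation (DPCM) has a density when the prediction coefficient $\lambda$ is large. We prove this outside a set of coefficients of Hausdorff dimension zero and identify the threshold: it is the entropy rate of the output. The result follows from a theorem on series $\sum_k\lambda^kU_k$ with dependent digits. Outside one zero-dimensional set of $\lambda$, the sum has a density for every absolutely regular digit process whose entropy rate exceeds $\log(1/|\lambda|)$. No mixing rate and no transversality are needed, and the digits may depend on $\lambda$ in any way. We also obtain absolutely continuous invariant measures for area-expanding Belykh maps.

## 1. Introduction

DPCM is the basic scheme of predictive source coding. With a first-order predictor and an autoregressive source, it is described by

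$$S_t=aS_{t-1}+V_t,\qquad U_t=Q(S_t-\lambda X_{t-1}),\qquad X_t=\lambda X_{t-1}+U_t. \tag{1.1}$$

Here $|a|<1$, $0<|\lambda|<1$, the innovations $V_t$ are i.i.d., and the quantizer $Q$ takes values in a finite set $D\subset\mathbb R$. The symbol $U_t$ is transmitted, and $X_t$ is the reproduction of $S_t$. For the stability theory of such schemes, see Kieffer (1982).

Naraghi-Pour and Neuhoff (1986) conjectured, for the symmetric two-level quantizer, that the stationary law of $(S_t,X_t)$ is absolutely continuous for large prediction coefficients. Their computation of the distortion assumes this. Naraghi-Pour and Neuhoff (1990) proved that the law is singular for $|\lambda|<1/2$ and of pure type otherwise. They left the type undetermined and compared the question with the problem of Bernoulli convolutions.

We show that the answer is governed by the entropy rate $h$ of $(U_t)$. There is a set $E_D$ of Hausdorff dimension zero, depending only on $D$, such that for $\lambda\notin E_D$ the stationary law is

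$$\text{absolutely continuous if }h>\log\frac1{|\lambda|},\qquad\text{singular if }h<\log\frac1{|\lambda|}. \tag{1.2}$$

For the two-level quantizer, the first case occurs whenever $|\lambda|$ is close enough to 1. For Gaussian sources we also treat the case of equality.

In the stationary regime $X_t=\sum_{k\ge0}\lambda^kU_{t-k}$. After reversing time, we are therefore concerned with the law $\nu$ of

$$X=\sum_{k\ge0}\lambda^kU_k \tag{1.3}$$

for a stationary sequence of digits. For independent fair signs, $\nu$ is singular when $1/\lambda$ is a Pisot number in $(1,2)$ (Erdős, 1939), and absolutely continuous for almost all $\lambda\in(1/2,1)$ (Solomyak, 1995). Building on Hochman (2014), Shmerkin (2014) and Shmerkin and Solomyak (2016) obtained (1.2) for independent digits outside a zero-dimensional set.

Less is known for dependent digits. Jordan and Rapaport (2021) computed the dimension of $\nu$ for all ergodic processes under exponential separation; see also Bárány, Simon and Śpiewak (2024). Full dimension, however, does not give a density. The transversality method gives a density for a fixed process and almost every $\lambda$ in a restricted interval (Peres and Solomyak, 1998), with a null set that depends on the process. Such a statement says nothing about (1.1), where the law of the digits changes with $\lambda$. Bárány, Simon, Solomyak and Śpiewak (2022) overcame this difficulty for Gibbs measures whose Hölder potentials depend Hölder continuously on the parameter. Their theorem covers nonlinear maps, but it needs transversality, which is unavailable for $|\lambda|$ near 1.

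Our main theorem gives (1.2), with one exceptional set, for all processes with a trivial two-sided tail $\sigma$-field. This class contains all absolutely regular processes. Absolute regularity means $\beta_n\to0$, where $\beta_n\in[0,1]$ is the total variation distance between the joint law of $(U_k)_{k\le0}$ and $(U_k)_{k\ge n}$ and the product of their laws. Triviality of the two one-sided tails is not sufficient.

Like Shmerkin (2014), we combine a part of the sum that has full dimension with a part whose Fourier transform decays. The second part consists of the digits in sparse, randomly placed windows. Without a mixing rate, the conditional law of these digits may be far from a product. The main new step is to pass to its *square root*. We show that the square root is close to a combination of product vectors, each of which differs from one reference product in only a small fraction of its factors. This is enough for Fourier decay.

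Section 2 contains the assumptions, the construction, the results and their applications. The proofs are collected in Section 3.

## 2. Assumptions and main results

Let $(U_k)_{k\in\mathbb Z}$ be stationary with values in a finite set $D\subset\mathbb R$, $|D|\ge2$. Its entropy rate, in nats, is $h$. Put $\theta=1/|\lambda|$, and let $x(u)=\sum_{k<n}\lambda^ku_k$ for a word $u=(u_0,\dots,u_{n-1})$.

We write $e(t)=e^{2\pi it}$ and $\hat\mu(\xi)=\int e(\xi y)\,\mu(dy)$. The distance from $t$ to $\mathbb Z$ is $\|t\|_{\mathbb Z}$. The symbol $\|\cdot\|_1$ denotes the $\ell^1$ norm or the total variation norm, and $\|\cdot\|$ is the Euclidean norm.

The first condition below concerns the process. The other two concern only $\lambda$ and $D$.

**(A1)** (*Tail condition*) The $\sigma$-field $\bigcap_n\sigma(U_k:|k|>n)$ is trivial.

**(A2)** (*Separation condition*) There is $\omega\in(0,1)$ such that, for infinitely many $n$, $|x(u)-x(u')|\ge\omega^n$ for all distinct $u,u'\in D^n$.

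**(A3)** (*Non-resonance condition*) There are $\delta,\rho\in(0,1/2)$ such that, for all large $n$ and all $t$ with $\theta^n\le|t|\le\theta^{n+1}$,
$$\#\{0\le k<n:\ \|t\lambda^k\|_{\mathbb Z}\ge\rho\}\ge\delta n.$$

**Remark 2.1.** Absolute regularity implies (A1). Indeed, the joint law of $(U_k)_{k<-n}$, $(U_k)_{|k|\le r}$ and $(U_k)_{k>n}$ is within $2\beta_{n-r}$ of the product of the three laws. Hence the tail field is independent of every cylinder. Note also that (A1), $\beta_n$ and $h$ are unchanged by time reversal.

**Remark 2.2.** The minimum of $|x(u)-x(u')|$ over distinct $u,u'\in D^n$ is non-increasing in $n$. Thus (A2) implies that $x$ is injective on every $D^n$. It also implies that, with $\omega^2$ in place of $\omega$, the bound holds for infinitely many multiples of any given integer.

**Remark 2.3.** Let $E_D$ be the set of $\lambda$ for which (A2) fails, or (A3) fails for some power $\lambda^d$, $d\ge1$. Then $E_D$ has Hausdorff dimension zero. This goes back to Hochman (2014) for (A2), and to Erdős (1940) and Kahane (1971) for (A3); a proof is included in Section 3. The set $E_D$ is the same for all two-point sets $D$, and we then call it $E$.

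### 2.1. Definition of the random windows

Translating $D$ only translates $\nu$, so we assume $0\in D$ in this construction. Fix positive integers $m$, $R$ and $M>2(R+m)$. Let $(s_j)_{j\in\mathbb Z}$ be i.i.d., uniform on $\{R,\dots,M-R-m\}$, and independent of $U$. The $j$th *cell* is $[jM,(j+1)M)$, and its *window* is $[jM+s_j,\,jM+s_j+m)$. We use the following variables:

- $L_j\in D^m$ is the word in the window.
- $W_j\in D^M$ is the word in the cell, with the window overwritten by zeros.
- $Y_j$ consists of $s_j$ and the $R$ digits on either side of the window.

Let $Y=(Y_j)_{j\in\mathbb Z}$ and $\mathcal G=\sigma(Y_j,W_j:j\in\mathbb Z)$. Then

$$X=X'+\sum_{j\ge0}\lambda^{jM+s_j}x(L_j),\qquad X'=\sum_{j\ge0}\lambda^{jM}x(W_j). \tag{2.1}$$

Let $p_j$ be the conditional law of $L_j$ given $Y_j$. In $\mathbb R^{D^m}$, let $\Pi_j^0$ be the orthogonal projection onto the unit vector $\sqrt{p_j}$, and let $\Pi_j^1=I-\Pi_j^0$. For finite $J\subset\mathbb Z$, set

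$$\mathcal F_J=\mathcal G\vee\sigma(L_j:j\notin J),\qquad \psi_J(\ell)=\mathbb P\big((L_j)_{j\in J}=\ell\mid\mathcal F_J\big)^{1/2}.$$

This is a random unit vector in $\bigotimes_{j\in J}\mathbb R^{D^m}$. For $z\in\{0,1\}^J$, the operators $\Pi^z=\bigotimes_{j\in J}\Pi_j^{z_j}$ are mutually orthogonal projections that sum to the identity.

Write $\psi_N=\psi_{\{0,\dots,N-1\}}$. Given $\eta>0$, call $z\in\{0,1\}^N$ *sparse* if $\sum_{j<n}z_j\le\eta n$ for all $n\le N$, and put

$$\widetilde\psi_N=\sum_{z\text{ sparse}}\Pi^z\psi_N. \tag{2.2}$$

### 2.2. The idea in the Markov case

This subsection is only a guide to the proofs. Suppose that $U$ is a Markov chain with positive transition probabilities. Given $\mathcal G$, the $L_j$ are then independent with laws $p_j$. Hence

$$\hat\nu(\xi)=\mathbb E\big[K(\xi)\,\hat\mu_Y(\xi)\big],\qquad K(\xi)=\prod_{j\ge0}\sum_\ell p_j(\ell)\,e\big(\xi\lambda^{jM+s_j}x(\ell)\big),$$

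where $\mu_Y$ is the law of $X'$ given $Y$. Therefore $|\hat\nu|^2\le\mathbb E|K|^2\cdot\mathbb E|\hat\mu_Y|^2$.

Because the windows are placed at random, they meet many of the positions counted in (A3). So $\mathbb E|K(\xi)|^2$ decays like a power of $|\xi|$. Because they are sparse, $X'$ still has more than enough entropy given $Y$ when $h>\log\theta$. After an event of small probability is discarded, this gives $\int_{|\xi|\le T}|\hat\mu_Y|^2=O(T^\varepsilon)$ for arbitrarily small $\varepsilon$. The two bounds together yield a square integrable density.

In the Markov case only $z=0$ contributes to (2.2). In general, each sparse term spoils only a small fraction of the factors of $K$, and the number of such terms grows at a small exponential rate.

### 2.3. Main results

Given $b\ne0$ and $c>0$, call a law $p$ on $D^m$ *good* if

$$\Big|\sum_\ell p(\ell)e(\xi x(\ell))\Big|\le1-c\quad\text{whenever}\quad\#\{0\le k<m:\|b\xi\lambda^k\|_{\mathbb Z}\ge\rho\}\ge\frac{\delta m}4 .$$

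The distribution of $p_0$ does not depend on $M$.

**Lemma 2.1.** *Assume (A1)–(A3) and $h>0$. There are $b\ne0$ and $c\in(0,1/2]$ with the following property. For every $\kappa>0$ there is $m$ such that $\mathbb P(p_0\text{ is good})\ge1-\kappa$ for all large $R$.*

The next lemma replaces conditional independence. It holds for every stationary process.

**Lemma 2.2.** *There are numbers $\epsilon(m,R)$, tending to zero as $R\to\infty$ for fixed $m$, such that for all $M$, $N$ and $\eta$,*
$$\mathbb E\|\psi_N-\widetilde\psi_N\|^2\le\epsilon(m,R)/\eta.$$

**Proposition 2.1.** *Assume (A1)–(A3) and $h>\log\theta$. For every $\kappa>0$ there is a finite measure $\nu'$ with a density in $L^2(\mathbb R)$ such that $\|\nu-\nu'\|_1\le4\kappa$.*

This leads to the main theorem.

**Theorem 2.1.** *If (A1)–(A3) hold and $h>\log\theta$, then $\nu$ is absolutely continuous. If $U$ is ergodic and $h<\log\theta$, then $\nu$ is singular, with no condition on $\lambda$.*

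**Corollary 2.1.** *Let $\lambda\notin E_D$. Then $\nu$ is absolutely continuous for every stationary ergodic $D$-valued process with $h>\log\theta$ and $\beta_n<1$ for some $n$.*

The corollary covers all functions of stationary irreducible finite Markov chains. It also covers all Gibbs measures with Hölder potentials on mixing subshifts of finite type, since these are absolutely regular (Bowen, 1975).

Some exceptional set is necessary, by the example of Erdős. The next result shows that (A1) cannot be dropped either. Finite-valued factors of i.i.d. sequences are very weak Bernoulli and have trivial one-sided tails.

**Proposition 2.2.** *For every $\lambda\in(1/2,1)$ and $\varepsilon>0$, there is a $\{0,1\}$-valued factor of an i.i.d. sequence with $h>\log2-\varepsilon$ for which $\nu$ is singular.*

### 2.4. Applications to DPCM and to Belykh maps

In (1.1), suppose that $\mathbb E|V_t|<\infty$ and that $V_t$ has a bounded, almost everywhere positive density. Let $Q:\mathbb R\to D$ be non-decreasing and take each value on an interval of positive length. No relation between $a$ and $\lambda$ is assumed.

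**Theorem 2.2.**

*(i) The chain $(S_t,X_t)$ has a unique stationary law $\mu$, and the stationary output $(U_t)$ is absolutely regular.*

*(ii) If $h<\log\theta$, then $\mu$ is singular. If $h>\log\theta$ and $\lambda\notin E_D$, then $\mu$ is absolutely continuous on $\mathbb R^2$.*

*(iii) If $V_t$ is centered Gaussian, $|\lambda|\ne1/|D|$ and $h=\log\theta$, then $\mu$ is singular.*

Thus, for a Gaussian source, a two-level quantizer, $|\lambda|>1/2$ and $\lambda\notin E$, a density exists if and only if $h>\log\theta$. The next statement answers the conjecture.

**Corollary 2.2.** *Let $Q=\Delta\,\mathrm{sgn}$ with $\Delta>0$ and $\mathrm{sgn}\,0=1$.*

*(i) There is $\lambda_0<1$, depending on the source and on $\Delta$, such that $\mu$ is absolutely continuous for all $\lambda\notin E$ with $\lambda_0<|\lambda|<1$.*

*(ii) For every fixed $\lambda\in(0,1)$, the law $\mu$ is singular when $\Delta$ is large enough. Hence $\lambda_0$ cannot be chosen independently of $\Delta$.*

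Our second application is deterministic. For $0<\lambda<1$, $|k|<1$ and $1<\gamma\le2/(1+|k|)$, the Belykh map of $[-1,1]^2$ is

$$f(x,y)=\big(\lambda x+(1-\lambda)u,\ \gamma y-(\gamma-1)u\big),\qquad u=\mathrm{sgn}(y-kx). \tag{2.3}$$

Schmeling and Troubetzkoy (1998) studied the non-invertible case. Persson (2008) used transversality to obtain absolutely continuous invariant measures for almost all parameters in a subregion of $\{\lambda\gamma>1\}$. We can treat the whole region, with no exceptions in $\gamma$ or $k$.

**Theorem 2.3.** *Let $\lambda\in(0,1)\setminus E$. For all admissible $\gamma$ and $k$ with $\lambda\gamma>1$, the map $f$ has an absolutely continuous invariant probability measure.*

If $\lambda\gamma<1$ there is no such measure, because $f^n([-1,1]^2)$ has area at most $4(\lambda\gamma)^n$.

**Remark 2.4.** We do not decide the type of the law for $\lambda$ in the exceptional set. Equality in (1.2) is treated only in Theorem 2.2(iii).

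## 3. Proofs

Constants denoted by $C$ may change from line to line.

**Proof of Remark 2.3.** *Condition (A2).* Fix $0<r_0<r_1<r_2<r_3<1$. Consider polynomials $P$ with coefficients in $D-D$ and $P(0)\ne0$. They are uniformly bounded on $|z|\le r_3$, and $|P(0)|$ is bounded below. By Jensen's formula, each has at most $A$ zeros $z_i$ in $|z|\le r_2$, for a fixed $A\ge1$. Dividing out these zeros and applying Harnack's inequality to the logarithm of the modulus gives $|P(z)|\ge C^{-1}\prod_i|z-z_i|$ on $|z|\le r_1$.

Suppose (A2) fails and $r_0\le|\lambda|\le r_1$. For each $\omega<r_0$ and all large $n$, some such $P$ of degree less than $n$ has $|P(\lambda)|<(\omega/r_0)^n$. So $\lambda$ lies within $C(\omega/r_0)^{n/A}$ of one of at most $A|D|^{2n}$ points. These $\lambda$ form a set of dimension at most $2A\log|D|/\log(r_0/\omega)$, and we let $\omega\to0$.

*Condition (A3).* Let $1<\theta_1\le\theta\le\theta_2$. The numbers $|t\lambda^k|$ in (A3) are $\tau\theta^i$, $1\le i\le n$, for some $\tau\in[1,\theta_2]$. Write $\tau\theta^i=k_i+\varepsilon_i$ with $k_i\in\mathbb Z$ and $|\varepsilon_i|\le1/2$. Expanding $k_{i+2}k_i-k_{i+1}^2$ gives

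$$|k_{i+2}-k_{i+1}^2/k_i|\le C_1\max(|\varepsilon_i|,|\varepsilon_{i+1}|,|\varepsilon_{i+2}|),\qquad C_1=2(\theta_2+1)^2+2.$$

Take $\rho=1/(2C_1)$. Given $k_i$ and $k_{i+1}$, there are at most $C_1+1$ choices for $k_{i+2}$, and at most one if the three errors are below $\rho$.

If fewer than $\delta n$ errors are at least $\rho$, there are therefore at most $Ce^{nH(\delta)}(C_1+1)^{3\delta n}$ possible sequences $(k_1,\dots,k_n)$. Here $H$ is the binary entropy function. Each sequence determines $\theta$ up to $C\theta_1^{-n}$, through $k_n/k_{n-1}$. If (A3) fails, this situation occurs for every $\delta$ and infinitely many $n$. The dimension is thus at most $(H(\delta)+3\delta\log(C_1+1))/\log\theta_1$, and we let $\delta\to0$.

Finally, $\lambda\mapsto\lambda^d$ is locally bi-Lipschitz away from zero, and countable unions preserve dimension zero. $\square$

**Proof of Lemma 2.1.** If every finite block were determined by the digits outside it, then $U_0$ would be constant by (A1), contrary to $h>0$. So there are $m_0$ and distinct $u,u'\in D^{m_0}$ such that

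$$Z=\min_{v\in\{u,u'\}}\mathbb P\big(U_{[0,m_0)}=v\mid U_i,\ i\notin[0,m_0)\big)$$

has mean $z_0>0$. Put $b=x(u)-x(u')$, which is nonzero by Remark 2.2, and $c=z_0(1-\cos\pi\rho)/2$. Let $Z_k$ be the corresponding variable for the block $[k,k+m_0)$.

Let $\mathcal O=\sigma(U_i:i\notin[0,m))$, and let $p^*$ be the law of $U_{[0,m)}$ given $\mathcal O$. Suppose that $0\le k\le m-m_0$ and $\|b\xi\lambda^k\|_{\mathbb Z}\ge\rho$. Condition first on all digits outside $[k,k+m_0)$. The words $u$ and $u'$ each have conditional probability at least $Z_k$, and $|1+e(b\xi\lambda^k)|\le2\cos\pi\rho$. Hence

$$\Big|\sum_\ell p^*(\ell)e(\xi x(\ell))\Big|\le1-2(1-\cos\pi\rho)\,\mathbb E(Z_k\mid\mathcal O). \tag{3.1}$$

With $r=\min(k,m-1-k)$ we have $\mathcal O\subset\sigma(U_i:|i-k|>r)$, so that

$$\mathbb E\big|\mathbb E(Z_k\mid\mathcal O)-z_0\big|\le\mathbb E\big|\mathbb E(Z\mid U_i,\,|i|>r)-z_0\big|.$$

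The right side tends to zero as $r\to\infty$, by (A1) and reverse martingale convergence.

Call $k\in[0,m)$ deficient if $k>m-m_0$ or $\mathbb E(Z_k\mid\mathcal O)<z_0/2$. The expected number of deficient indices is $o(m)$. For large $m$, there are thus fewer than $\delta m/4$ of them with probability at least $1-\kappa/2$. On that event, (3.1) shows that $p^*$ is good with $2c$ in place of $c$.

Let $p^R$ be the law of $U_{[0,m)}$ given the $R$ digits on either side. By martingale convergence,

$$\epsilon(m,R):=\mathbb E\|p^*-p^R\|_1\longrightarrow0\qquad(R\to\infty). \tag{3.2}$$

On the event above, $p^R$ is good as soon as $\|p^*-p^R\|_1\le c$. Since $p_0$ has the same distribution as $p^R$, the lemma follows. $\square$

**Proof of Lemma 2.2.** Define a probability on $\{0,1\}^J$ by $\sigma_J(z)=\mathbb E\|\Pi^z\psi_J\|^2$. This is an analogue, for $\psi_J$, of the spectral distribution used in noise sensitivity (Benjamini, Kalai and Schramm, 1999).

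We check that these laws are consistent. Let $J\subset J'$, let $L'=(L_j)_{j\in J'\setminus J}$, and let $w$ be the law of $L'$ given $\mathcal F_{J'}$. Since $\mathcal F_J=\mathcal F_{J'}\vee\sigma(L')$, we have $\psi_J=\psi_{J'}(\cdot,L')/\sqrt{w(L')}$. The projections are $\mathcal G$-measurable, so

$$\mathbb E\big(\|\Pi^z\psi_J\|^2\mid\mathcal F_{J'}\big)=\sum_{\ell'}\|\Pi^z\psi_{J'}(\cdot,\ell')\|^2=\|(\Pi^z\otimes I)\psi_{J'}\|^2 .$$

Taking expectations shows that $\sigma_J$ is a marginal of $\sigma_{J'}$.

The family is shift invariant, because $(L_j,W_j,Y_j)_j$ is stationary. It therefore defines a stationary $\{0,1\}$-valued process $(\zeta_j)$. By orthogonality and the maximal ergodic inequality,

$$\mathbb E\|\psi_N-\widetilde\psi_N\|^2=\mathbb P\Big(\sum_{j<n}\zeta_j>\eta n\text{ for some }n\le N\Big)\le\frac{\mathbb E\zeta_0}{\eta}.$$

For probability vectors $p,p'$ we have $1-\langle\sqrt p,\sqrt{p'}\rangle^2\le\|\sqrt p-\sqrt{p'}\|^2\le\|p-p'\|_1$. The offsets are independent of $U$, so $(\psi_{\{0\}}^2,p_0)$ has the distribution of the pair $(p^*,p^R)$ in (3.2). Hence $\mathbb E\zeta_0\le\epsilon(m,R)$. The convergence in (3.2) uses none of (A1)–(A3). $\square$

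**Proof of Proposition 2.1.** We use Lemma 3.1, which is stated and proved at the end of this section.

*Step 1: choice of parameters.* Take $b$ and $c$ from Lemma 2.1. Then make the following choices, in this order.

1. Choose $m$ such that $\mathbb P(p_0\text{ is not good})\le\kappa\delta/64$ for all large $R$.
2. Let $\mathcal A_n$ be the set of $\alpha\in\{0,\dots,|D|^m-1\}^{2n}$ with at most $2\eta n$ nonzero entries. For $\eta\le1/2$, its size is at most $e^{2nH(\eta)}|D|^{2\eta nm}$. Choose $\eta\in(0,\delta/256]$ such that $|\mathcal A_n|\le e^{c\delta n/32}$ for all $n$.
3. Choose $R$ large enough for item 1 and for $\epsilon(m,R)\le\kappa^2\eta$.
4. Choose $M\ge16(R+m)/\delta$ large enough for Lemma 3.1.
5. Choose $\varepsilon\in(0,1)$ with $\theta^{M\varepsilon}\le e^{c\delta/8}$.

Lemma 3.1 gives $\Omega_0\in\mathcal G$ with $\mathbb P(\Omega_0)\ge1-\kappa$ such that, almost surely,

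$$\mathbb P(\Omega_0\cap\{X'\in I\}\mid Y)\le C|I|^{1-\varepsilon}\quad\text{for all intervals }I. \tag{3.3}$$

Let $\Omega_1\in\sigma(Y)$ be the event that, for every $n\ge1$, at most $\delta n/64$ of $p_0,\dots,p_{n-1}$ fail to be good. By the maximal ergodic inequality, $\mathbb P(\Omega_1)\ge1-\kappa$.

*Step 2: the approximating measures.* Put $\varphi_N=\mathbf 1_{\Omega_0\cap\Omega_1}\widetilde\psi_N$. Define a positive measure $\nu_N$, of mass at most 1, by

$$\int g\,d\nu_N=\mathbb E\sum_\ell\varphi_N(\ell)^2\,g\Big(X'+\sum_{j<N}\lambda^{jM+s_j}x(\ell_j)\Big).$$

With $\psi_N$ in place of $\varphi_N$, this formula gives the law of $X'+\sum_{j<N}\lambda^{jM+s_j}x(L_j)$. That law converges weakly to $\nu$ by (2.1). By Cauchy–Schwarz and Lemma 2.2,

$$\mathbb E\|\varphi_N^2-\psi_N^2\|_1\le2\kappa+2\,\mathbb E\|\psi_N-\widetilde\psi_N\|\le4\kappa.$$

All $\nu_N$ live on one compact interval. Let $\nu'$ be a weak limit point. Lower semicontinuity of the norm gives $\|\nu-\nu'\|_1\le4\kappa$.

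Let $\Xi_n=\{\xi:\theta^{Mn}\le|b\xi|<\theta^{M(n+1)}\}$. We shall show that, for all large $n$ and all $N\ge2n$,

$$\int_{\Xi_n}|\hat\nu_N(\xi)|^2\,d\xi\le Ce^{-3c\delta n/16}+C\theta^{-Mn}, \tag{3.4}$$

with $C$ independent of $n$ and $N$. By Fatou's lemma the same bound then holds for $\nu'$. Summing over $n$ gives $\hat\nu'\in L^2$, which proves the proposition.

*Step 3: expansion in product vectors.* As a function of $Y_j$, choose an orthonormal basis $(v_{j,i})_{0\le i<|D|^m}$ of $\mathbb R^{D^m}$ with $v_{j,0}=\sqrt{p_j}$. By (2.2),

$$\varphi_N=\sum_{\alpha\in\mathcal A_n}\Big(\bigotimes_{j<2n}v_{j,\alpha_j}\Big)\otimes f_\alpha,\qquad\|f_\alpha\|\le\mathbf 1_{\Omega_0\cap\Omega_1},$$

where $f_\alpha$ is a random vector in the coordinates $2n\le j<N$.

These coordinates contribute $O(\theta^{-2Mn})$ to the argument of $g$ in Step 2. For $\xi\in\Xi_n$, dropping this contribution changes $\hat\nu_N(\xi)$ by $O(\theta^{-Mn})$. Therefore

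$$\hat\nu_N(\xi)=\sum_{\alpha,\alpha'\in\mathcal A_n}\mathbb E\big[\mathbf 1_{\Omega_1}K_{\alpha\alpha'}(\xi)\,\hat\mu_{\alpha\alpha'}(\xi)\big]+O(\theta^{-Mn}). \tag{3.5}$$

The two factors are $\sigma(Y)$-measurable and are defined by

$$K_{\alpha\alpha'}(\xi)=\prod_{j<2n}\sum_{\ell\in D^m}v_{j,\alpha_j}(\ell)\,v_{j,\alpha'_j}(\ell)\,e\big(\xi\lambda^{jM+s_j}x(\ell)\big),$$

$$\mu_{\alpha\alpha'}(A)=\mathbb E\big(\langle f_\alpha,f_{\alpha'}\rangle\mathbf 1_{\{X'\in A\}}\mid Y\big).$$

*Step 4: decay of $K$.* Fix $\xi\in\Xi_n$, and call a position $k$ active if $\|b\xi\lambda^k\|_{\mathbb Z}\ge\rho$. By (A3), the interval $[0,Mn)$ contains at least $\delta Mn-M$ active positions.

Discard the first and last $R+m$ positions of each cell. For $n\ge8/\delta$, at least $3\delta Mn/4$ active positions remain. Each of them is covered by a window with probability at least $m/M$. If $N_j$ is the number of active positions in window $j$, it follows that $\sum_{j<n}\mathbb EN_j\ge3\delta mn/4$.

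Let $B=\#\{0\le j<n:N_j\ge\delta m/4\}$. Since $N_j\le m$, we get $\mathbb EB\ge\delta n/2$. Moreover, $B$ is a sum of independent indicators, so $\mathbb E(1-c)^B\le e^{-c\delta n/2}$.

Every factor of $K_{\alpha\alpha'}$ has modulus at most 1, by Cauchy–Schwarz. The $j$th factor has modulus at most $1-c$ if $\alpha_j=\alpha_j'=0$, $p_j$ is good and $N_j\ge\delta m/4$. On $\Omega_1$, this applies to at least $B-4\eta n-\delta n/64\ge B-\delta n/32$ indices. Using $|K|^2\le|K|$ and $(1-c)^{-1}\le e^{2c}$, we obtain

$$\mathbb E\big[\mathbf 1_{\Omega_1}|K_{\alpha\alpha'}(\xi)|^2\big]\le e^{c\delta n/16}\,e^{-c\delta n/2}=e^{-7c\delta n/16}. \tag{3.6}$$

*Step 5: conclusion.* Let $\sigma$ be a finite signed measure. Apply Plancherel's identity to its convolution with the indicator of an interval of length $1/(2T)$. This gives

$$\int_{|\xi|\le T}|\hat\sigma|^2\le CT\,(|\sigma|\otimes|\sigma|)\{(y,y'):|y-y'|\le1/T\}.$$

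The measure $|\mu_{\alpha\alpha'}|$ has mass at most 1 and is dominated by the left side of (3.3). Hence, almost surely,

$$\int_{\Xi_n}|\hat\mu_{\alpha\alpha'}|^2\le C\theta^{Mn\varepsilon}\le Ce^{c\delta n/8}. \tag{3.7}$$

Apply Cauchy–Schwarz to the sum and to each expectation in (3.5). By (3.6) and (3.7), the squared $L^2(\Xi_n)$ norm of the sum is at most

$$C|\mathcal A_n|^4\,e^{-7c\delta n/16}\,e^{c\delta n/8}\le Ce^{-3c\delta n/16}.$$

The error term in (3.5) contributes $O(\theta^{-Mn})$. This proves (3.4). $\square$

**Proof of Theorem 2.1.** By Proposition 2.1, every Lebesgue null set has $\nu$-measure at most $4\kappa$, for every $\kappa>0$. This proves the first claim.

For the second, take $h<h_1<\log\theta$. By the Shannon–McMillan–Breiman theorem, there are sets of at most $e^{nh_1}$ words that almost surely contain $U_{[0,n)}$ for all large $n$. So $X$ eventually lies in sets of Lebesgue measure at most $Ce^{nh_1}\theta^{-n}$. The lower limit of these sets is a null set that carries $\nu$. $\square$

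**Proof of Corollary 2.1.** We use Berbee's periodicity theorem (Berbee, 1986; see Bradley, 2005, Section 4). It states that, for a stationary ergodic sequence with $\lim\beta_n<1$, there is a partition into $d<\infty$ events that are cyclically permuted by the shift. Conditionally on each of them, the sequence of consecutive $d$-blocks is stationary and absolutely regular.

These conditional laws are shifts of each other, so each block sequence has entropy rate $dh$. Now

$$X=\sum_{j\ge0}\lambda^{dj}\,x(U_{[jd,(j+1)d)}).$$

By Remark 2.2, $x$ is injective on $D^d$, and the pair $(\lambda^d,x(D^d))$ satisfies (A2). Condition (A3) holds for $\lambda^d$ by the definition of $E_D$. By Remark 2.1, Theorem 2.1 applies under each of the $d$ conditional laws. $\square$

**Proof of Proposition 2.2.** Let $U$ be a $\{0,1\}$-valued factor of an i.i.d. sequence, and let $\kappa>0$. We first construct another such factor $U'$, with $\mathbb P(U_0\ne U_0')<\kappa$, and an open set $O$ of Lebesgue measure less than $\kappa$ that contains the sum (1.3) for $U'$ with probability greater than $1-\kappa$.

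Let $N$ be large. By Dirichlet's theorem there is an integer $\xi\ge1$ with $\|\xi\lambda^{-i}\|_{\mathbb Z}\le N^{-3}$ for $1\le i\le N$. Choose $n\ge0$ with $1\le\xi\lambda^n<1/\lambda$. Let $r$ be minimal with $\xi\lambda^{n+r}/(1-\lambda)\le N^{-2}$. Then $r=O(\log N)$.

Write $X^{(t)}=\sum_{i\ge0}\lambda^iU'_{t+i}$. Since $\lambda>1/2$, every point of $[0,1]$ is a sum $\sum_iu_i\lambda^i$ with $u_i\in\{0,1\}$. Given the digits in $[t,t+n)$, we can therefore overwrite those in $[t+n,t+n+r)$ so that

$$\|\xi X^{(t)}\|_{\mathbb Z}\le N^{-2},\quad\text{whatever the later digits are.} \tag{3.8}$$

Place i.i.d. markers on $\mathbb Z$, independently of $U$. Between consecutive markers $i<i'$, perform this operation successively at $t=i,i+N,\dots$, as long as $t+n+r\le i'$. Since $r\le N$, later operations preserve (3.8) for earlier $t$.

If the markers are sparse enough, the density of changed digits is at most $2r/N$. Also, with probability greater than $1-\kappa$, some $t\in[1,N]$ is treated. For such a $t$,

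$$\xi\lambda^{-t}X^{(0)}=\sum_{0\le i<t}\xi\lambda^{i-t}U'_i+\xi X^{(t)}$$

is within $2N^{-2}$ of an integer. Let $O$ be the set of $y\in(-1,1+1/(1-\lambda))$ with $\|\xi\lambda^{-t}y\|_{\mathbb Z}<3N^{-2}$ for some $1\le t\le N$. It is open and has measure $O(1/N)$. This completes the construction when $N$ is large.

Start from independent fair digits and iterate, with $\kappa_j\le2^{-j}$, to obtain open sets $O_j$. The processes converge almost surely in each coordinate, and the limit is a factor of an i.i.d. sequence. Because $O_j$ is open, the later $\kappa_i$ can be chosen so small that the limit satisfies $\nu(O_j)\ge1-2^{1-j}$. Hence $\nu$ is singular. By Fano's inequality, $h\ge\log2-H(\sum_j\kappa_j)>\log 2-\varepsilon$ when $\sum_j\kappa_j$ is small. $\square$

**Proof of Theorem 2.2.** (i) Let $B=\max_{u\in D}|u|/(1-|\lambda|)$. The set $\mathbb R\times[-B,B]$ is invariant and carries every stationary law. The chain is weak Feller, because $V_t$ has a density and $Q$ has finitely many jumps. From a fixed initial state, $\sup_t\mathbb E|S_t|<\infty$. A stationary law therefore exists, by the Krylov–Bogolyubov argument.

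For mixing we use the coupling idea of Doukhan and Neumann (2019, Lemma 2.1). A run of equal outputs brings two hidden states close together, and the outputs are then likely to agree forever.

Start the chain from any state, and fix $t_0$ and $K$. Call $S_t$ large if it exceeds all jump points of $Q$ by more than $B$. Let $\tau\ge t_0+K$ be the first time that completes $K$ consecutive large values. This stopping time is almost surely finite. Indeed, $S_t$ is asymptotic to the ergodic stationary source, whose finite-dimensional densities are positive.

Consider any other encoder that has a state in $[-B,B]$ at time $t_0$ and receives the same input afterwards. During the run, both encoders emit the top level. Their states at time $\tau$ thus differ by at most $2B|\lambda|^K$. By induction, their outputs agree forever if, for all $t>\tau$, the distance from $S_t-\lambda X_{t-1}$ to the jump points exceeds $2B|\lambda|^{K+t-\tau}$.

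The density of $V_t$ is bounded, so this condition fails with probability at most $C|\lambda|^K$. As $K$ is arbitrary, almost surely all such encoders eventually produce the output $U_t$.

Now take two initial states with source values $s$ and $s'$. The total variation distance between the two laws of $S_{t_0}$ is at most that between $V_0$ and $V_0+a^{t_0}(s-s')$. It tends to zero as $t_0\to\infty$. Couple the two values of $S_{t_0}$ maximally, and use common innovations afterwards. It follows that the distance between the two laws of $(S_t,U_t)_{t\ge n}$ tends to zero as $n\to\infty$.

Integrating over two independent stationary initial states gives $\beta_n\to0$. It also shows that any two stationary versions of $(S_t,U_t)$ have the same law. Uniqueness follows, since $X_t=\sum_{k\ge0}\lambda^kU_{t-k}$.

(ii) Apply Theorem 2.1 to $(U_{-k})_k$. If the law of $X_t$ is singular, so is $\mu$. Suppose that it is absolutely continuous. Since $S_t$ has a conditional density given $X_{t-1}$, the pair $(S_t,X_{t-1})$ has a density. The pair $(S_t,X_t)$ is its image under a piecewise affine map with Jacobian $\lambda$, so it has a density too.

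(iii) We first show that $g(u\mid w)=\mathbb P(U_0=u\mid w)$, where $w=(U_{-1},U_{-2},\dots)$, has a positive Hölder continuous version.

Given $w$ and the states up to time $-n-1$, the vector $(S_{-n},\dots,S_{-1})$ is a Gaussian autoregression conditioned on
$$S_{-j}\in J_j(w):=Q^{-1}(U_{-j})+\lambda X_{-j-1},\qquad1\le j\le n.$$
Given also its other coordinates, $S_{-j}$ has a normal law truncated to $J_j(w)$. The variance parameter is non-random. The location parameter is $aS_{-2}$ for $j=1$, and $a(S_{-j+1}+S_{-j-1})/(1+a^2)$ for $j\ge2$.

Each quantile of a truncated normal law is non-decreasing in the location and in both endpoints, and it commutes with translations. It therefore changes by at most the largest change in these three parameters.

We shall twice obtain non-negative numbers satisfying

$$d_1\le|a|d_2+\delta_1,\qquad d_j\le\frac{|a|}{1+a^2}(d_{j-1}+d_{j+1})+\delta_j\quad(2\le j\le n).$$

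By induction on $j$, these inequalities imply

$$d_j\le|a|d_{j+1}+2\sum_{i\le j}|a|^{j-i}\delta_i\qquad(1\le j\le n). \tag{3.9}$$

First take $d_j=\mathbb E(|S_{-j}|\mid w)$. The finite endpoints of $J_j(w)$ are uniformly bounded, so the inequalities hold for every $n$ with $\delta_j=C$. By Markov's inequality and Borel–Cantelli, $d_j=O(j^2)$ almost surely. Iterating (3.9) gives

$$\sup_{j\ge1}\mathbb E(|S_{-j}|\mid w)\le C\quad\text{for almost every }w. \tag{3.10}$$

Next let two such pasts $w,w'$ agree in their first $n$ symbols, and fix values $s,s'$ of $S_{-n-1}$. We use the comparison argument of Dobrushin (1970). Run the random-scan Gibbs samplers of the two conditional laws with common sites and common quantiles, each started in its equilibrium. The joint sampler is Feller, so a limit point of its Cesàro averages is an invariant coupling of the two laws.

Under this coupling, $d_j=\mathbb E|S_{-j}-S'_{-j}|$ satisfies the inequalities above with $\delta_j=C|\lambda|^{n-j}$ and $d_{n+1}=|s-s'|$. Thus (3.9) gives $d_1\le|a|^n|s-s'|+Cnr^n$, where $r=\max(|a|,|\lambda|)$.

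The probability $\mathbb P(ay+V_0\in Q^{-1}(u)+\lambda y')$ is a positive Lipschitz function of $(y,y')$. Integrating over $s,s'$ and using (3.10), we obtain

$$|g(u\mid w)-g(u\mid w')|\le Cnr^n,\qquad g(u\mid w)\ge C^{-1}.$$

So $g$ extends to a positive Hölder function on the full shift. The law of $U$ is then the Gibbs measure of $\log g$.

We use the following standard facts (Bowen, 1975; Parry and Pollicott, 1990, Chapters 3 and 4). The probability of the observed word $(U_0,\dots,U_{-n+1})$ is comparable to $e^{G_n}$, where $G_n$ is the corresponding Birkhoff sum of $\log g$. Moreover, $(G_n+nh)/\sqrt n$ has a non-degenerate normal limit unless $\log g$ is cohomologous to a constant. In that exceptional case $h=\log|D|$, which our assumptions exclude.

The event $\{\limsup_n(G_n+nh)=\infty\}$ is invariant and has probability at least $1/2$. By ergodicity it has probability 1. Since $h=\log\theta$, the law $\nu$ of $X_0$ satisfies

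$$\limsup_n\ \theta^n\,\nu\big([y-2B\theta^{-n},\,y+2B\theta^{-n}]\big)=\infty\quad\text{for }\nu\text{-almost every }y.$$

Hence $\nu$ and $\mu$ are singular. $\square$

**Proof of Corollary 2.2.** (i) Work in the stationary regime and put $F_t=S_t-\lambda X_{t-1}$. Since $F_tU_t=\Delta|F_t|$, squaring the recursion for $X_t$ gives

$$0\le(1-\lambda^2)\,\mathbb EX_t^2=2\,\mathbb E(S_tU_t)-2\Delta\,\mathbb E|F_t|+\Delta^2 .$$

Therefore $\mathbb E|F_t-V_t|\le C_0:=\mathbb E|S_0|+\mathbb E|V_0|+\Delta/2$, and $C_0$ does not depend on $\lambda$.

The variable $F_t-V_t$ is determined by the state at time $t-1$. Its modulus is at most $2C_0$ with probability at least $1/2$. Conditioning on all past states gives

$$h\ge h_0:=\tfrac12\min_{|y|\le2C_0}H\big(\mathbb P(V_0\ge y)\big)>0.$$

Theorem 2.2 applies with $\lambda_0=e^{-h_0}$.

(ii) We have $\lambda X_{t-1}U_t\le\Delta|S_t|$. So every weak limit $(u_t,x_t)$ of the processes $(U_t/\Delta,X_t/\Delta)$, as $\Delta\to\infty$, is bounded and satisfies

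$$x_t=\lambda x_{t-1}+u_t,\qquad u_t\in\{-1,1\},\qquad x_{t-1}u_t\le0.$$

Then $|x_t|=\big|1-\lambda|x_{t-1}|\big|$, which forces $\sup_t|x_t|\le1$. Consequently $x_tu_t>0$, and so $u_{t+1}=-u_t$. Every limit thus has entropy rate zero. By upper semicontinuity of the entropy rate, $h\to0$ as $\Delta\to\infty$. Now apply Theorem 2.2(ii). $\square$

**Proof of Theorem 2.3.** Start from $x_0=0$ with $y_0$ uniform on $[-1,1]$. Let $(x_t,y_t)=f^t(x_0,y_0)$, and let $U_t$ be the corresponding signs in (2.3). Given $U_0,\dots,U_{t-1}$, the value $x_t$ is fixed and $y_t$ is uniform on an interval $J_t$.

We need the usual growth estimate for unstable segments. On the vertical line with abscissa $x$, the symbol at time $j$ creates new cuts only at ordinates $\gamma^{-j}(k\lambda^jx+v)$. Here $v$ ranges over a finite set that depends on $j$ but not on $x$. So the first $r$ symbols cut a vertical segment of length $l$ into at most $r+1+C_rl$ pieces. It follows that

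$$\mathbb E|J_{t+r}|^{-1}\le\gamma^{-r}\big((r+1)\,\mathbb E|J_t|^{-1}+C_r\big).$$

Choosing $r$ with $r+1<\gamma^r$ gives $\sup_t\mathbb E|J_t|^{-1}<\infty$.

Take a weak limit point of the Cesàro averages of the laws of the shifted sequence $(x_t,y_t,U_t,J_t)$. It is a stationary two-sided sequence that obeys the affine recursions in (2.3), with $U_t(y_t-kx_t)\ge0$. In particular,

$$x_0=(1-\lambda)\sum_{j\ge0}\lambda^jU_{-j-1},\qquad y_0=(\gamma-1)\sum_{j\ge0}\gamma^{-j-1}U_j. \tag{3.11}$$

By lower semicontinuity, $\mathbb E|J_0|^{-1}<\infty$. Testing against continuous functions shows that $y_0$ is still uniform on $J_0$, given $J_0$ and $(U_t)_{t<0}$. Hence $\mathbb P(|y_0-kx_0|\le\varepsilon)\le C\varepsilon$. The sequence is therefore almost surely an orbit of $f$, and it has two properties:

(a) The conditional law of $y_0$ given $(U_t)_{t<0}$ is absolutely continuous.

(b) Almost surely $\inf_{t\ge0}\lambda^{-t}|y_t-kx_t|>0$, by Borel–Cantelli.

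Invariant events of $U$ are measurable with respect to its past, up to null sets. So (a) and (b) pass to almost every ergodic component, and we may assume that $U$ is ergodic.

By (a), the law of $y_0$ is not singular. The second part of Theorem 2.1, applied to $y_0$ in (3.11), then gives $h\ge\log\gamma>\log(1/\lambda)$.

By (b), the point $(x',y_0)$ has the itinerary $(U_t)_{t\ge0}$ for every rational $x'$ close enough to $x_0$. For rational $x'\in[-1,1]$, consider the law of the itinerary of $(x',y)$ with $y$ uniform. Let $\sigma$ be a mixture of these countably many laws with positive weights. By (a), the conditional law of $(U_t)_{t\ge0}$ given $(U_t)_{t<0}$ is almost surely absolutely continuous with respect to $\sigma$.

The joint law of past and future thus has a density with respect to a product measure. It then has one with respect to the product of its own marginals, so $\beta_1<1$. By Corollary 2.1 and (3.11), $x_0$ has a density. Together with (a), this shows that the $f$-invariant law of $(x_0,y_0)$ is absolutely continuous. $\square$

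It remains to prove the estimate (3.3). It is a conditional version of the theorem of Jordan and Rapaport (2021) in the full-dimensional case, and we follow their comparison with typical blocks.

**Lemma 3.1.** *Assume (A1), (A2) and $h>\log\theta$. Fix $m$ and $R$, and let $M$ be sufficiently large. For all $\varepsilon\in(0,1)$ and $\kappa>0$, there are $C<\infty$ and $\Omega_0\in\mathcal G$ with $\mathbb P(\Omega_0)\ge1-\kappa$ such that (3.3) holds almost surely.*

**Proof of Lemma 3.1.** We use two published results.

The first is the Jewett–Krieger theorem (Krieger, 1972). Every ergodic automorphism of a non-atomic standard probability space is isomorphic to a uniquely ergodic homeomorphism of a Cantor set.

The second is a special case of Shmerkin (2019, Theorem 1.11 and Lemma 1.7). Let $T$ be a uniquely ergodic homeomorphism of a compact metric space, and let $r\in(0,1)$. Let $z\mapsto A(z)$ be locally constant, with values that are $\Lambda$-point subsets of $\mathbb R$, where $\Lambda r>1$. Let $\mu_z$ be the law of $\sum_{i\ge0}r^ia_i$, where the $a_i$ are independent and uniform on $A(T^iz)$. Suppose there is $\omega>0$ such that, for infinitely many $n$ and all $z$, the $\Lambda^n$ partial sums of length $n$ are distinct and $\omega^n$-separated. Then, for each $\tau\in(0,1)$,

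$$\mu_z(I)\le C_\tau|I|^{1-\tau}\quad\text{for all $z$ and all intervals }I. \tag{3.12}$$

Indeed, the $\mu_z$ are non-atomic, continuous in $z$ and supported in a fixed interval, so the model is pleasant in Shmerkin's sense. His theorem gives $L^q$ dimension 1 for every $q>1$, with convergence uniform in $z$.

The sequence $(W_j,Y_j)$ is mixing, by (A1) and the independence of the offsets. Let $h'$ be the entropy rate of $W$ relative to $Y$. Since $(W_j,Y_j,L_j)$ determines the $j$th cell,

$$M\log|D|\ \ge\ h'\ \ge\ Mh-(m+2R)\log|D|-\log M.$$

Take $M$ so large that $h'>M\log\theta$. Put $P_n(w)=\mathbb P(W_{[0,n)}=w\mid Y)$. By the relative Shannon–McMillan–Breiman theorem, $-n^{-1}\log P_n(W_{[0,n)})\to h'$ almost surely.

Fix a small $\tau>0$. For a large even integer $k$, set

$$r=\lambda^{kM}>0,\qquad\Lambda=\min\big(\lceil e^{k(h'+\tau)}\rceil,\ |D|^{kM}\big).$$

We may assume that $e^{\tau k}\ge2$ and $r^{-1}<\Lambda\le e^{k(h'+2\tau)}$. We may also assume that, with probability greater than $1-\tau$, the word $W_{[0,k)}$ is among the $\Lambda$ words with the largest values of $P_k$. Ties are broken in a fixed order.

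Apply the Jewett–Krieger theorem to $Y$ with the $k$-fold shift. Let $T$ be the resulting homeomorphism and $z=z(Y)$ the isomorphism. The set of the $\Lambda$ most probable words is a measurable function of $z$ with finitely many values. Approximating its level sets by clopen sets, we obtain a locally constant family $B(z)\subset D^{kM}$ with

$$|B(z)|=\Lambda,\qquad\mathbb P\big(W_{[0,k)}\notin B(z)\big)<2\tau.$$

By Remark 2.2, (3.12) applies to $A(z)=x(B(z))$. A partial sum of length $n$ is within $Cr^n$ of the full sum. So, for every interval $I$ of length $r^n$,

$$\#\{w_0\cdots w_{n-1}:\ w_i\in B(T^iz),\ x(w_0\cdots w_{n-1})\in I\}\le C\Lambda^nr^{n(1-\tau)}. \tag{3.13}$$

Let $\Gamma_n$ be the $\sigma(Y)$-measurable set of words $w=w_0\cdots w_{n-1}$, with $w_i\in D^{kM}$, such that

$$P_{kn}(w)\le e^{-kn(h'-\tau)}\quad\text{and}\quad\#\{i<n:w_i\notin B(T^iz)\}\le3\tau n.$$

By the two almost sure limit theorems, $W_{[0,kn)}\in\Gamma_n$ for all large $n$. Let $\Omega_0$ be the event that this holds for all $n\ge n_0$, where $n_0$ is chosen so that $\mathbb P(\Omega_0)\ge1-\kappa$.

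There are at most $2^n|D|^{3\tau nkM}$ choices for the positions and contents of the blocks $w_i\notin B(T^iz)$. For each choice, replace these blocks by fixed elements of $B(T^iz)$. This is injective and translates all sums by the same amount, so (3.13) applies. For $|I|=r^n$ we obtain

$$\sum_{w\in\Gamma_n,\ x(w)\in I}P_{kn}(w)\le C\big(e^{4}|D|^{3M}\theta^{M}\big)^{\tau kn}\,r^n\le Cr^{n(1-\varepsilon)},$$

provided $\tau$ was chosen so that $(e^4|D|^{3M}\theta^M)^\tau\le\theta^{M\varepsilon}$.

Finally, $|X'-x(W_{[0,kn)})|\le Cr^n$. This gives (3.3) for intervals of length $r^n$ with $n\ge n_0$. All other lengths follow after increasing $C$. $\square$
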